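\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{paralist}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\tp}{\mathsf{top}}

\title{\textbf{Hiring a Team with Arbitrary Synergies:\\ A Polylogarithmic Secretary Algorithm\\ for Every Monotone Objective}}
\author{Claude}
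\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \textsc{Secretary Problem}, $n$ candidates appear in random order, and each of them is hired or lost at once. When a whole team is hired, its value is given by a set function. Polylogarithmic competitive ratios are known when this function has no complements. To handle complements, Feldman and Izsak (SODA 2017) proposed a model in which an arriving candidate reveals her marginal contribution to every possible team. Under a matroid constraint they obtained ratios polynomial in the \emph{supermodular degree} $d$ of the objective. For a general monotone function their guarantees are polynomial in $n$.

We show that in this model no bound on complementarity is needed. There is an $O(\log^2 n)$-competitive algorithm for \emph{every} non-negative monotone objective under \emph{every} downward-closed constraint. More precisely, the ratio is $O(\log n \cdot \log(d+2))$, and for each value of $d$ this is optimal up to a factor of $O((\log\log n)^2)$. The results are information-theoretic: at this level of generality, exponentially many queries are needed even offline.
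\end{abstract}

\section{Introduction}

The classical \textsc{Secretary Problem} asks for the best of $n$ candidates who are seen in a uniformly random order, where no decision can be postponed or revoked. The optimal success probability tends to $1/e$~\cite{Dynkin}. In the combinatorial versions of the problem one hires a feasible \emph{set} of candidates, and competes with the most valuable feasible set.

The role of the constraint is by now well understood. For linear objectives, every matroid admits a constant ratio~\cite{Singla,ABHM,Huang}, and the optimal ratio for general downward-closed constraints is $\Theta(\log n)$~\cite{RS26,Zhang}. Polylogarithmic ratios extend to subadditive objectives~\cite{RS17}. None of these objectives, however, allows a team to be worth more than the sum of its parts.

Such synergies are hopeless if the algorithm can evaluate only sets of past candidates, since it may learn about a valuable team only after losing most of its members. Feldman and Izsak~\cite{FI17} therefore let an arriving candidate report her marginal contribution to any set, including sets of future candidates. For matroids of rank $k$ they obtained a ratio of $O(d^3\log d + d^2 \log k)$, where the supermodular degree $d$ bounds the number of others with whom one candidate has synergy. They also obtained $O(k \log k)$ when $k \le d+1$. The degree, however, is often large. It is $n-1$ already for the function $|S|^2$, and for a project that succeeds once any ten people are hired. Does the competitive ratio have to grow polynomially with the amount of synergy?

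We prove that it does not. In the model of~\cite{FI17}, one algorithm is $O(\log^2 n)$-competitive for all monotone objectives and all downward-closed constraints. Passing from linear objectives to completely arbitrary monotone ones thus costs only one more logarithm. We also prove that this second logarithm is necessary, up to $\log\log n$ factors.

\section{Preliminaries}

Throughout, $\cN$ is a ground set of size $n$, and $f\colon 2^\cN \to \mathbb{R}_{\ge 0}$ is monotone. We write $S+u$ for $S \cup \{u\}$, $f(B \mid S)$ for $f(S \cup B) - f(S)$, and $f(u \mid S)$ for $f(\{u\} \mid S)$. Also, $[m] = \{1,\dotsc,m\}$ and $(a)_+ = \max\{a,0\}$.

\subsection{Constraints}
A non-empty family $\cI \subseteq 2^\cN$ is \textsf{downward-closed} if every subset of a member of $\cI$ belongs to $\cI$. Its members are called \emph{feasible}, and the largest size $k$ of a member is its \emph{rank}. Matroids are a special case. The uniform matroid of rank $k$ consists of all sets of size at most $k$.

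\subsection{Supermodular degree}
\begin{definition}[\cite{FI13}]
Let $\mathcal{D}^+(u)$ be the set of elements $v$ such that $f(u \mid S+v) > f(u \mid S)$ for some $S \subseteq \cN$. The \textsf{supermodular degree} of $f$ is $\max_u |\mathcal{D}^+(u)|$.
\end{definition}
The degree is $0$ exactly for submodular functions, and it never exceeds $n-1$.

\subsection{Information measures}
We denote entropy, mutual information and relative entropy by $\Ent$, $\Inf$ and $\KL$, all with natural logarithms. For non-negative vectors $P$ and $Q$, the Hellinger distance is $h(P,Q) = \|\sqrt{P} - \sqrt{Q}\|_2$. It obeys $h(P,Q)^2 \le \|P-Q\|_1$, and for probability vectors also $h(P,Q)^2 \le \KL(P \| Q)$. We use the standard fact that
\begin{equation}\label{eq:super}
\sum_{j=1}^{\ell} \Inf(X_j ; Z) \le \Inf(X_1,\dotsc,X_\ell ; Z) \qquad \text{whenever $X_1,\dotsc,X_\ell$ are independent.}
\end{equation}
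The next two lemmata are proved in Appendix~\ref{app:missing}. Here and below, $\beta = 3 \ln n$ and $n \ge 3$.

\begin{lemma}\label{lem:entropy}
If a random variable takes at most $n+2$ values, and one of them has probability $1-q$, then its entropy is at most $3\beta q + e^{-2\beta}$.
\end{lemma}

\begin{lemma}\label{lem:coupling}
Let $\nu$ be a distribution on $\cN^2$, and let $U$ be the uniform one. A pair $V \sim \nu$ can be coupled with a uniformly random $y \in \cN$ so that $\Pr[y \text{ is not an entry of } V] \le 20 \cdot \KL(\nu \| U)$.
\end{lemma}

\subsection{Techniques}
The algorithm cannot evaluate a set $T$ of future elements, but it can evaluate $f(B \mid T)$ once $B$ has arrived. We look for a set $T$ and for priced elements such that \emph{every} subset of these elements adds at least its total price to $T$. Such a guarantee survives the loss of some of the priced elements. To obtain it, we give random prices to a few elements, and minimize $f(T)$ plus the price of what $T$ leaves out. Related price arguments are used to approximate subadditive functions by additive ones~\cite{Dobzinski}. The additional point here is that, conditioned on the minimizer, the elements left out remain thinly spread. They can therefore be regenerated online from a sample.

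Two difficulties remain. The first is that a plan computed from a sample may be overfitted to it. As in Rubinstein's algorithm~\cite{Rubinstein}, each choice leaks $O(\log n)$ bits about the sample. Following the big-decisions-first principle of Rubinstein and Singla~\cite{RS26}, we make expensive choices before cheap ones. We turn choices of sample elements into real hires by exchanging arriving elements with sample elements, in a way that preserves a prescribed distribution. This is inspired by Singla's reversibly updated sample~\cite{Singla}; see also~\cite{RankOne}. We bound the loss by mutual information and subsampling, which are familiar tools in adaptive data analysis~\cite{RussoZou,Blanc}.

The second difficulty is specific to complements. The set $T$ may be huge, and its members keep arriving while the algorithm is still deciding which $T$ to use. Hiring all of them leaks too much information, and rejecting them may ruin the plan. We make $T$ avoid a hidden list of random elements, and we couple the true arrivals with this list. The coupling rarely fails, and only then do we have to hire a member of $T$ early.

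\section{Model and results}

We use the model of~\cite{FI17}, with the matroid replaced by any downward-closed family $\cI$. The elements of $\cN$ arrive in a uniformly random order, and each one is irrevocably accepted or rejected on arrival. The accepted set must be feasible. The algorithm knows $\cN$ and an upper bound $d$ on the supermodular degree (one may always take $d = n-1$), and it can test any set for membership in $\cI$. It learns about $f$ through the following oracle.

\begin{definition}[\cite{FI17}]
The \textsf{online marginal oracle} of $f$ is the following.
\\\textsf{Input:} An element $u$ that has arrived, and any set $S \subseteq \cN$.
\\\textsf{Output:} $f(u \mid S)$.
\end{definition}

For example, if $f(S)$ is the weight of the hyperedges contained in $S$, then a hyperedge becomes visible when its first vertex arrives. The model of~\cite{FI17} also supplies $\mathcal{D}^+(u)$ for arrived elements $u$. This set is determined by the marginal oracle.

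Let $OPT$ be a feasible set of maximum value, and let $\opt = f(OPT)$. An algorithm is $\alpha$-competitive if on every instance its expected value is at least $\opt/\alpha$.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $D = \min\{k, d+1\}$. There is an $O(\log n \cdot \log(D+1))$-competitive algorithm for the secretary problem with a non-negative monotone objective and a downward-closed constraint. In particular, the ratio $O(\log^2 n)$ is achievable with no further assumption on the objective.
\end{theorem}

For matroids, Theorem~\ref{thm:main} improves the guarantees of~\cite{FI17} exponentially when $d$ and $k$ are polynomial in $n$. Those guarantees do not depend on $n$, so they remain better when $d$ and $k$ are sufficiently small.

Our algorithm is not efficient, and it uses the oracle in the full generality of its definition. Exponentially many queries are unavoidable. To see this, take an example of~\cite{FI17}: a uniform matroid of rank $n/2$, with $f(S) = 1$ if $|S| > n/2$ or $S$ is one random hidden set of size $n/2$, and $f(S) = 0$ otherwise. Each query tests at most one candidate for the hidden set.

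\paragraph{Lower bounds.} The dependence of Theorem~\ref{thm:main} on both $n$ and $d$ is nearly optimal, even for algorithms with unlimited running time.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ and every $0 \le d < n$, every algorithm for downward-closed constraints and monotone objectives of supermodular degree at most $d$ has a competitive ratio of
\[
\Omega\left(\frac{\log n \cdot \log(d+2)}{(\log\log n)^2}\right) \enspace.
\]
\end{theorem}

For matroids we do not determine the optimal power of $\log n$, but some power is necessary.

\begin{proposition}\label{prop:uniform}
For general monotone objectives, every algorithm has a competitive ratio of $\Omega(\sqrt{\log n/\log\log n})$, even under a uniform matroid constraint.
\end{proposition}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:plans}--\ref{sec:estimation}, and the lower bounds are proved in Appendix~\ref{app:lower}.

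\paragraph{Conventions.} In the proof of Theorem~\ref{thm:main} we assume that $f(\varnothing) = 0$, that $\opt > 0$, and that $n \ge C_0 D$ for a large absolute constant $C_0$. We also let the algorithm read its input through \emph{draws}, which are independent uniformly random elements of $\cN$. An element arrives, and can be accepted, when it is drawn for the first time. When the algorithm stops drawing, the remaining elements arrive. Appendix~\ref{app:conventions} justifies these conventions.

\subsection{Related results}

\paragraph{Secretary problem.} Babaioff, Immorlica and Kleinberg~\cite{BIK07} introduced the matroid secretary problem. Constant ratios were recently obtained by Singla~\cite{Singla} and by Abdi, Banihashem, Hajiaghayi and Mittal~\cite{ABHM}, and the optimal ratio $e$ by Huang~\cite{Huang}; see also~\cite{RankOne}. Constant ratios for submodular objectives follow from a reduction of Feldman and Zenklusen~\cite{FZ}, and the ratio $e$ is attainable for monotone submodular objectives~\cite{OptSub}.

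\paragraph{Downward-closed constraints.} For linear objectives, Rubinstein~\cite{Rubinstein} gave a ratio of $O(\log n \log k)$. Rubinstein and Singla obtained polylogarithmic ratios for monotone subadditive objectives~\cite{RS17}, and later $O(\log n)$ for maxima of linear functions~\cite{RS26}. Zhang~\cite{Zhang} proved a matching lower bound for linear objectives. These algorithms evaluate only sets of arrived elements, so Theorem~\ref{thm:main} does not subsume them.

\paragraph{Measures of complementarity.} The supermodular degree is due to Feige and Izsak~\cite{FI13}. Other measures include the supermodular width~\cite{CTZ} and the MPH hierarchy~\cite{MPH}. Theorem~\ref{thm:main} also holds when $D$ is a known upper bound on the MPH level of $f$ (see the proof of Lemma~\ref{lem:lengths}).

\section{Plans and their value}\label{sec:plans}

Our algorithm has two parameters: a \emph{length} $r$, which is a positive integer, and a \emph{scale} $\lambda > 0$. It takes a sample of $m = \kappa r$ draws, where $\kappa = 10^4$, and then performs $r$ steps. The \emph{price} of step $i \in [r]$ is $p_i = \lambda e^{\beta(r-i)/r}$. The prices decrease with $i$, and they obey
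\begin{equation}\label{eq:prices}
\lambda \le p_i \le \lambda e^{\beta} \qquad\text{and}\qquad \sum_{i > \ell} p_i \le \frac{p_\ell}{e^{\beta/r}-1} \le \frac{r}{\beta} \cdot p_\ell \enspace.
\end{equation}

Consider four independent uniformly random objects: a \emph{sample} $x \in \cN^m$, a \emph{mask} $\xi \in \{0,1\}^m$, \emph{decoys} $z \in \cN^m$, and a \emph{hidden list} $V = (V_1,\dotsc,V_m)$ of pairs $V_i \in \cN^2$. Let $Y$ be the multiset of all $4m$ entries of $x$, $z$ and $V$. The entry $x_j$ is \emph{readable} if $\xi_j = 1$. The \emph{view} consists of $\xi$, the tuple $(x_j)_{\xi_j = 1}$ and the multiset $Y$.

\begin{definition}
A \textsf{plan} for a view consists of a set $T \subseteq \cN$ disjoint from $Y$ and a deterministic online rule. The rule receives indices $\sigma_1,\dotsc,\sigma_r \in [m]$, and after receiving $\sigma_i$ it outputs $b_i \in \cN \cup \{\bot\}$. For every sequence of indices, the set $B = \{i : b_i \ne \bot\}$ must obey:
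\begin{compactenum}[(P1)]
\item The elements $b_i$, $i \in B$, are distinct. For $i \in B$, the entry $x_{\sigma_i}$ is readable, equals $b_i$, and has multiplicity one in $Y$.
\item $T \cup \{b_i : i \in B\}$ is feasible.
\item $f(\{b_i : i \in I\} \mid T) \ge \sum_{i \in I} p_i$ for every $I \subseteq B$.
\end{compactenum}
The \textsf{value} of the plan is the expectation of $\sum_{i \in B} p_i$ for independent uniform indices.
\end{definition}

The \emph{empty plan} has $T = \varnothing$ and always outputs $\bot$. The \emph{best plan} is the first plan of maximum value, in a fixed order that begins with the empty plan. It can be found by exhaustive search, using marginal queries only for readable entries. Let $\val(r,\lambda)$ be the expected value of the best plan for a random view. This section proves the following.

\begin{proposition}\label{prop:plans}
There is a list $\cR$ of $O(\log(D+1))$ lengths in $[2n]$, depending only on $n$ and $D$, with the following property. If $r$ is uniform in $\cR$ and, independently, $\ln\lambda$ is uniform in $(\ln\opt - 2\beta, \ln\opt]$, then
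\[
\bE[\val(r,\lambda)] \ge \frac{\opt}{80\beta}\left(\frac{1}{24|\cR|} - \frac{2}{n^2}\right) \enspace.
\]
\end{proposition}

Fix $r$. The following experiment is used only in the analysis. Let $W = (w_1,\dotsc,w_{5m})$ be uniform in $\cN^{5m}$. Independently, let $t = (t_1,\dotsc,t_r)$ be independent \emph{tickets}, each equal to $\bot$ with probability $1/2$ and otherwise uniform in $[5m]$. Let $J_t \subseteq [5m]$ be the set of positions that get a ticket. Given a map $W \mapsto O_W \subseteq OPT$, define
\[
g(J) = f(O_W \setminus \{w_j : j \notin J\}) \qquad \text{for } J \subseteq [5m] \enspace.
\]
This function is monotone, with values in $[0,\opt]$. We choose the map that maximizes $\bE[g(J_t) - g(\varnothing)]$, and denote the maximum by $\Delta(r)$. Roughly, $\Delta(r)$ is the value that $OPT$ loses to a constant fraction of the first $5m$ draws. The value of $OPT$ is lost over a logarithmic number of time scales, which yields the next lemma. Its proof is in Appendix~\ref{app:missing}.

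\begin{lemma}\label{lem:lengths}
There is a list $\cR$ of $O(\log(D+1))$ lengths in $[2n]$, depending only on $n$ and $D$, such that $\sum_{r \in \cR} \Delta(r) \ge \opt/24$.
\end{lemma}

Let $c_t(J) = \sum_{i \,:\, t_i \in [5m] \setminus J} p_i$ be the price of the tickets outside $J$. Let $J^*$ be the first minimizer of $g(J) + c_t(J)$, in a fixed linear order that extends inclusion. Then $J^* \subseteq J_t$, because removing a position that has no ticket cannot increase this sum.

\begin{lemma}\label{lem:cost}
If $\ln\lambda$ is uniform in $(\ln\opt - 2\beta, \ln\opt]$, then $\bE[c_t(J^*)] \ge (\Delta(r) - re^{-\beta}\opt)/(2\beta)$.
\end{lemma}
\begin{proof}
Fix $W$ and $t$, and let $M(\lambda) = \min_J [g(J) + c_t(J)]$. This is a minimum of finitely many affine functions of $\lambda$, and $\lambda M'(\lambda) = c_t(J^*)$ at all but finitely many points. Hence the average of $c_t(J^*)$ over $\lambda$ equals
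\[
\frac{M(\opt) - M(e^{-2\beta}\opt)}{2\beta} \enspace.
\]
For $\lambda = \opt$, a set $J$ either contains $J_t$ or has $c_t(J) \ge \opt$. Thus $M(\opt) \ge g(J_t)$. For $\lambda = e^{-2\beta}\opt$, the choice $J = \varnothing$ gives $M(\lambda) \le g(\varnothing) + re^{-\beta}\opt$. Now take the expectation over $W$ and $t$.
\end{proof}

\begin{lemma}\label{lem:spread}
Fix $\lambda$. For every $i \in [r]$ and every position $j \notin J^*$,
\[
\Pr[t_i = j \mid W, J^*, t_1,\dotsc,t_{i-1}] \le \frac{1}{5m} \enspace.
\]
\end{lemma}
\begin{proof}
Take a ticket sequence with $t_i = j \notin J^*$, and change $t_i$ to $\bot$. The sum $g + c_t$ drops by $p_i$ at $J^*$, and by at most $p_i$ at every other set. So $J^*$ remains a minimizer and no new minimizer appears, which means that $J^*$ is unchanged. This operation is injective, keeps $t_1,\dotsc,t_{i-1}$, and multiplies the probability of the sequence by $5m$.
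\end{proof}

An index $\sigma_i$ hits each sample entry with probability $1/m$. By Lemma~\ref{lem:spread}, this is often enough to imitate the tickets.

\begin{lemma}\label{lem:imitate}
For every fixed $\lambda$, $\val(r,\lambda) \ge \bE[c_t(J^*)]/40$.
\end{lemma}
\begin{proof}
At least $4m$ positions have no ticket. Assign the $4m$ entries of $x$, $z$ and $V$ to such positions by a uniformly random injection, and read their values from $W$. Choose $\xi$ independently. The positions are independent of $W$, so $(x,\xi,z,V)$ has the correct distribution. Let $\Pi$ be the set of positions of the readable entries, and let
\[
T = O_W \setminus \{w_j : j \notin J^*\} \enspace.
\]
All the assigned positions lie outside $J^*$, so $T$ is disjoint from $Y$.

\emph{The rule.} We generate a second ticket sequence $t'$ online. At step $i$, let $\pi_i$ be the distribution of $t_i$ conditioned on $W$, on $J^*$, and on $t_\ell = t'_\ell$ for all $\ell < i$. If $x_{\sigma_i}$ is readable and has position $j$, we set $t'_i = j$ with probability $m\pi_i(j)$, which is at most $1/5$ by Lemma~\ref{lem:spread}. In all remaining cases we draw $t'_i$ from $\pi_i$ conditioned on avoiding $\Pi$. For a uniform $\sigma_i$, the result has distribution $\pi_i$. Hence, given $(W,J^*)$, the sequence $t'$ is distributed like $t$ and is independent of $\Pi$. The rule outputs $b_i = w_{t'_i}$ if $t'_i \in \Pi \setminus \{t'_1,\dotsc,t'_{i-1}\}$, and $b_i = \bot$ otherwise.

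\emph{Validity.} The set $J^*$ also minimizes $g + c_{t'}$. Therefore, for every $I \subseteq B$,
\begin{equation}\label{eq:cert}
g(J^* \cup \{t'_i : i \in I\}) - g(J^*) \ge \sum_{i \in I} p_i \enspace.
\end{equation}
For $I = \{i\}$ the right side is positive. This is possible only if $b_i \in O_W$ and $t'_i$ is the only position of $b_i$ outside $J^*$. Properties (P1) and (P2) follow. It also follows that the left side of~\eqref{eq:cert} equals $f(\{b_i : i \in I\} \mid T)$, which gives (P3). Thus, fixing all the randomness other than the indices yields a plan for the view, and its value is at most that of the best plan.

\emph{Value.} Condition on $(W,J^*)$. By Lemma~\ref{lem:spread}, a ticket outside $J^*$ is repeated later at most $r/(5m) \le 1/2$ times in expectation. Since prices decrease, the tickets of $t'$ that are outside $J^*$ and are first at their position carry at least half of the expectation of $c_{t'}(J^*)$. Again by Lemma~\ref{lem:spread}, a position $j \notin J^*$ gets no ticket from $t$ with probability at least $1/2$. In that case it belongs to $\Pi$ with probability at least $\frac{m}{5m} \cdot \frac12$. As $\Pi$ is conditionally independent of $t'$, the rule collects at least a $\frac12 \cdot \frac1{20}$ fraction of $\bE[c_t(J^*)]$.
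\end{proof}

Proposition~\ref{prop:plans} follows from Lemmata~\ref{lem:lengths}, \ref{lem:cost} and~\ref{lem:imitate}, since $re^{-\beta} \le 2/n^2$ for every $r \in \cR$.

\section{An estimation aided algorithm}\label{sec:aided}

The scale in Proposition~\ref{prop:plans} is a random estimate of $\opt$, accurate up to a factor of $n^6$. In this section the algorithm is given $\lambda$. Section~\ref{sec:estimation} removes this assumption. We write $v = \val(r,\lambda)$ and $\varepsilon = re^{-\beta}\lambda$, so that $e^{-2\beta}\sum_i p_i \le \varepsilon$.

\begin{theorem}\label{thm:aided}
There is an online algorithm that, given $r$ and $\lambda$, outputs a feasible set of expected value at least $(v - \varepsilon)/4$.
\end{theorem}

\subsection{An ideal process}

We first describe a process that is allowed to hire sample elements (Algorithm~\ref{alg:ideal}). In step $i$ it sees an element $y_i$, which plays the role of a draw, and takes an \emph{action} $a_i \in \cN \cup \{\star,\bot\}$. The action $\star$ hires $y_i$ as a member of $T$, an action in $\cN$ hires that sample element, and $\bot$ hires no one. For every distribution $\nu$ we fix one coupling given by Lemma~\ref{lem:coupling}.

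\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsf{Ideal Process}}\label{alg:ideal}
Choose $x,\xi,z,V$ uniformly. Take the best plan for their view, and let $T$ be its set.\;
Let $G_0$ consist of $\xi$, the tuple $(x_j)_{\xi_j = 1}$, and the multiset of the $2m$ entries of $x$ and $z$.\;
\For{$i = 1$ \KwTo $r$}{
Let $\nu_i$ be the distribution of $V_i$ given $G_{i-1}$.\;
Using fresh randomness, choose $y_i$ from the coupling for $\nu_i$, conditioned on the value of $V_i$. Call step $i$ a \emph{miss} if $y_i$ is not an entry of $V_i$.\;
Choose $\sigma_i \in [m]$ uniformly, and let $b_i$ be the output of the plan.\;
Set $a_i = \star$ if $y_i \in T$. Set $a_i = b_i$ if the step is not a miss and $b_i \notin \{y_1,\dotsc,y_i\}$. Otherwise, set $a_i = \bot$.\;
Let $G_i = (G_{i-1}, V_i, y_i, \sigma_i, \mathbf{1}[y_i \in T], b_i)$.\;
}
\end{algorithm}

Since $T$ avoids $Y$, the event $y_i \in T$ can occur only in a miss, so $a_i$ is well defined. The \emph{record} after step $i$ is $\rho_i = (y_\ell,\sigma_\ell,a_\ell)_{\ell \le i}$. A \emph{run} is a realization of the process that has positive probability.

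\begin{observation}\label{obs:ideal}
The ideal process has the following properties.
\begin{compactenum}[({I}1)]
\item The pair $(y_i,\sigma_i)$ is uniform and independent of $(x,\xi,z,\rho_{i-1})$.
\item The distribution of the run given $x$ can be computed once the entries of $x$ have arrived.
\item In every run, $T$ contains no entry of $x$, and $y_i \in T$ if and only if $a_i = \star$. Moreover, if $a_i \in \cN$, then $a_i = b_i = x_{\sigma_i}$, and this element occurs exactly once in $x_1,\dotsc,x_m,y_1,\dotsc,y_i$.
\end{compactenum}
\end{observation}
\begin{proof}
The view is determined by $G_0$ and $V$, so the process depends on $(x,\xi,z)$ only through $G_0$. Given $G_{i-1}$, which determines $\rho_{i-1}$, the coupling makes $y_i$ uniform. This proves (I1). Property (I2) holds because $f$ enters only through best plans. Property (I3) follows from (P1) and the definition of $a_i$.
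\end{proof}

Let $s_i = \Pr[b_i \ne \bot]$, so that $\sum_i p_i s_i = v$. Let $\mu_i$ be the probability that step $i$ is a miss, and let $\bar\mu = \sum_i p_i\mu_i$. Misses are rare because the process reveals little about the unused part of the hidden list.

\begin{lemma}\label{lem:miss}
$\bar\mu \le (v+\varepsilon)/80$.
\end{lemma}
\begin{proof}
Let $V_{>i} = (V_{i+1},\dotsc,V_m)$ and $\Phi_i = \Inf(V_{>i}; G_i)$. Then $\Phi_0 = 0$. Since $V_i$ is independent of $V_{>i}$,
\[
\Inf(V_{>i}; G_{i-1},V_i) = \Inf(V_{>i}; G_{i-1} \mid V_i) \le \Phi_{i-1} \enspace.
\]
Given $(G_{i-1},V_i)$, the pair $(y_i,\sigma_i)$ is independent of $V_{>i}$. The bit $\mathbf{1}[y_i \in T]$ is zero unless the step is a miss, so its entropy given $(V_i,y_i)$ is at most $\mu_i$. The chain rule and Lemma~\ref{lem:entropy} now give
\[
\Phi_i \le \Phi_{i-1} + \mu_i + \Ent(b_i) \le \Phi_{i-1} + \mu_i + 3\beta s_i + e^{-2\beta} \enspace.
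\]
The variable $G_{i-1}$ depends on $V_i,\dotsc,V_m$ only through the multiset $Y$. Hence all of these pairs have the same mutual information with $G_{i-1}$. By Lemma~\ref{lem:coupling} and~\eqref{eq:super},
\[
\mu_i \le 20 \cdot \Inf(V_i;G_{i-1}) \le \frac{20\,\Phi_{i-1}}{m-i+1} \le \frac{40}{m}\sum_{\ell<i}\left(\mu_\ell + 3\beta s_\ell + e^{-2\beta}\right) \enspace.
\]
Multiply by $p_i$, sum over $i$, and apply~\eqref{eq:prices}. This gives $\bar\mu \le (40/\kappa)(\bar\mu + 3v + \varepsilon)$, which implies the lemma for $\kappa = 10^4$.
\end{proof}

A \emph{state} of step $i$ is a tuple $\omega = (x,\rho,y,\sigma)$, standing for a value of $(x,\rho_{i-1},y_i,\sigma_i)$. Its \emph{swap} $\omega'$ is obtained by exchanging $x_\sigma$ with $y$. Let $P(\omega)$ be the probability of $\omega$ in the ideal process. We split it as $P^\star(\omega) + P^+(\omega) + P^\bot(\omega)$, according to whether $a_i$ is $\star$, $x_\sigma$ or $\bot$, and we let $P^\circ = P^+ + P^\bot$. The next lemma says that a swap rarely makes a state much less likely. This is the purpose of the mask and the decoys.

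\begin{lemma}\label{lem:swap}
Let $H_i = \Ent(a_1,\dotsc,a_{i-1})$. Summing over the states of step $i$,
\[
\sum_\omega \big(P^\circ(\omega) - 2P^\circ(\omega')\big)_+ \le 16\mu_i + \frac{128 H_i}{m} \enspace.
\]
\end{lemma}
\begin{proof}
Let $Q$ be the distribution of $(x,\rho_{i-1})$, and let $Q_j$ be its distribution given $\xi_j = 0$. Let $R_j$ be obtained from $Q_j$ by replacing $x_j$ with an independent uniform element. By (I1), the variables $x$, $\xi$, $z$ and $(y_\ell,\sigma_\ell)_{\ell<i}$ are mutually independent.

Since $\Pr[\xi_j = 0] = 1/2$, we have $\KL(Q_j\|Q) \le 2 \cdot \Inf(\xi_j; x,\rho_{i-1})$. By~\eqref{eq:super} and the above independence,
\begin{equation}\label{eq:mask}
\sum_{j=1}^m \KL(Q_j\|Q) \le 2 \cdot \Inf(\xi; x,\rho_{i-1}) \le 2H_i \enspace.
\end{equation}
Next, condition on $\xi_j = 0$, and let $x_{-j}$ denote the other entries of $x$. Permuting the $m+1$ independent variables $x_j,z_1,\dotsc,z_m$ does not change $G_0$. So all of them have the same mutual information with $(x_{-j},\rho_{i-1})$, and~\eqref{eq:super} gives
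\begin{equation}\label{eq:decoy}
\KL(Q_j\|R_j) = \Inf(x_j; x_{-j},\rho_{i-1} \mid \xi_j = 0) \le \frac{\Ent(a_1,\dotsc,a_{i-1} \mid \xi_j = 0)}{m+1} \le \frac{2H_i}{m} \enspace.
\end{equation}

We have $P(\omega) = Q(x,\rho)/(nm)$. Define $R(\omega) = R_\sigma(x,\rho)/(nm)$. This quantity depends on neither $x_\sigma$ nor $y$, so $R(\omega') = R(\omega)$. By the triangle inequality, \eqref{eq:mask} and~\eqref{eq:decoy},
\[
h(P,R)^2 = \frac1m\sum_{j} h(Q,R_j)^2 \le \frac2m\sum_j \big[\KL(Q_j\|Q) + \KL(Q_j\|R_j)\big] \le \frac{8H_i}{m} \enspace.
\]
Also $h(P^\circ,P)^2 \le \Pr[a_i = \star] \le \mu_i$, and hence $h(P^\circ,R)^2 \le 2\mu_i + 16H_i/m$. As $R$ is invariant under swaps,
\[
\sum_\omega\left(\sqrt{P^\circ(\omega)} - \sqrt{P^\circ(\omega')}\right)^2 \le 4h(P^\circ,R)^2 \le 8\mu_i + \frac{64H_i}{m} \enspace.
\]
Finally, $a - 2b \le 2(\sqrt a - \sqrt b)^2$ for all $a,b \ge 0$, since the difference is $(\sqrt a - 2\sqrt b)^2$.
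\end{proof}

\subsection{Simulating the process online}

Algorithm~\ref{alg:real} maintains a sample and a record that are distributed exactly as in the ideal process. It commits to a set $T$ only at the end. As often as possible, it arranges that the sample element hired by the process is the element that has just been drawn. Let
\[
F(\omega) = \min\{P^\circ(\omega), P^+(\omega')\} \enspace.
\]
For a state $\tilde\omega = (\tilde x,\rho,\tilde y,\sigma)$, \emph{moving to} $(\tilde\omega,a)$ means replacing the sample by $\tilde x$ and appending $(\tilde y,\sigma,a)$ to the record.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsf{Simulation by Swaps}}\label{alg:real}
Make $m$ draws, reject them, and store them as $x$. Let $\rho$ be the empty record.\;
\For{$i = 1$ \KwTo $r$}{
Make a draw $y$, choose $\sigma \in [m]$ uniformly, and let $\omega = (x,\rho,y,\sigma)$. Execute exactly one of the next three lines.\;
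With probability $P^\star(\omega)/P(\omega)$: move to $(\omega,\star)$, and accept $y$ unless it was accepted before.\;
With probability $F(\omega)/P(\omega)$: move to $(\omega',y)$, accept $y$, and call the step \emph{successful}.\;
Otherwise: accept nothing, and move to $(\omega,\bot)$, $(\omega',\bot)$, $(\omega,x_\sigma)$ or $(\omega',y)$, with probabilities proportional to $P^\bot(\omega)$, $P^\bot(\omega')$, $P^+(\omega) - F(\omega')$ and $P^+(\omega') - F(\omega)$.\;
}
Find a run of the ideal process with sample $x$ and record $\rho$, and let $T$ be its set.\;
Among the remaining elements, accept exactly those of $T$.\;
\end{algorithm}

\begin{lemma}\label{lem:simulation}
Algorithm~\ref{alg:real} can be executed online. After step $i$, its pair $(x,\rho)$ is distributed like $(x,\rho_i)$ in the ideal process. Its output is feasible, and has value at least the total price of the successful steps.
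\end{lemma}
\begin{proof}
At all times, the entries of $x$ together with the elements $y_\ell$ of the record are a rearrangement of the draws processed so far. So the samples of both $\omega$ and $\omega'$ consist of arrived elements. By (I2), all the probabilities and the final run can be computed.

We prove the claim about the distribution by induction. By the induction hypothesis and (I1), the algorithm reaches $\omega$ with probability $P(\omega)$. If $\omega = \omega'$, then $P^+(\omega) = 0$ by (I3), and the actions $\star$ and $\bot$ get their correct probabilities. Now consider a pair $\omega \ne \omega'$. The algorithm reaches one of these states and takes the last option with probability
\[
P^\circ(\omega) + P^\circ(\omega') - F(\omega) - F(\omega') \enspace.
\]
This is exactly the sum of the four weights, and each of the four outcomes has the same weight whether we start from $\omega$ or from $\omega'$. Each outcome therefore receives its weight from the last option. Adding the first two options, the outcomes $(\omega,\star)$, $(\omega,x_\sigma)$ and $(\omega,\bot)$ have probabilities $P^\star(\omega)$, $P^+(\omega)$ and $P^\bot(\omega)$, as required.

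In particular, after every step the sample and the record agree with some run, so (I3) applies to them. In a successful step, (I3) shows that $y$ is drawn for the first time, so it can be accepted. In a step with action $\star$, it shows that $y$ is not an entry of $x$. Then either $y$ is drawn for the first time, or $y = y_\ell$ for an earlier step $\ell$. In the latter case $a_\ell = \star$, so by induction $y$ has already been accepted.

By (I3), the elements of the final set $T$ that arrived during the draws are exactly the elements $y_i$ with $a_i = \star$. Hence the output is $T \cup \{a_i : i \text{ is successful}\}$. Applying (P2) and (P3) to the final run completes the proof.
\end{proof}

By Lemma~\ref{lem:simulation}, step $i$ is successful with probability
\begin{equation}\label{eq:gamma}
\gamma_i = \sum_\omega \min\{P^\circ(\omega'), P^+(\omega)\} \enspace.
\end{equation}
Theorem~\ref{thm:aided} is therefore a consequence of the next lemma.

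\begin{lemma}\label{lem:success}
$\sum_i p_i\gamma_i \ge (v-\varepsilon)/4$.
\end{lemma}
\begin{proof}
Since $P^+ \le P^\circ$, we have $2\min\{P^\circ(\omega'),P^+(\omega)\} \ge P^+(\omega) - (P^\circ(\omega) - 2P^\circ(\omega'))_+$. By Lemma~\ref{lem:swap},
\[
2\gamma_i \ge \Pr[a_i \in \cN] - 16\mu_i - 128H_i/m \enspace.
\]
Suppose that $b_i \ne \bot$ but $a_i \ne b_i$. Then either step $i$ is a miss, or $b_i = y_\ell$ for some $\ell \le i$. In the second case step $\ell$ is a miss, because (P1) prevents $b_i$ from being an entry of $V$. Charge $p_i$ to the miss. The elements $b_i$ are distinct and the prices decrease, so a miss at step $\ell$ is charged at most $2p_\ell$. Thus $\sum_i p_i\Pr[a_i \in \cN] \ge v - 2\bar\mu$.

By Lemma~\ref{lem:entropy}, $H_i \le \sum_{\ell<i}[3\beta(s_\ell+\mu_\ell) + e^{-2\beta}]$. Then~\eqref{eq:prices} gives $\sum_i p_iH_i/m \le (3v + 3\bar\mu + \varepsilon)/\kappa$. Combining these bounds with Lemma~\ref{lem:miss},
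\[
2\sum_i p_i\gamma_i \ge v - 18\bar\mu - \frac{128}{\kappa}(3v + 3\bar\mu + \varepsilon) \ge v - 0.27(v+\varepsilon) \ge \frac{v-\varepsilon}{2} \enspace. \qedhere
\]
\end{proof}

\section{Removing the estimate (Theorem~\ref{thm:main})}\label{sec:estimation}

We cannot afford a separate phase for estimating $\opt$. If all the value lies in one indivisible team, then the first element that reveals anything about $\opt$ must be accepted. Instead, we let the ideal process choose its own scale, from a grid so sparse that only one of its points matters.

Choose $\theta \in [0,2\beta)$ uniformly, and let $\Lambda = \{e^{\theta+2\beta j} : j \in \mathbb{Z}\}$. Let $\lambda^*$ be the largest point of $\Lambda$ that is at most $\opt$. The algorithm does not know $\lambda^*$, but $\ln\lambda^*$ is uniform in $(\ln\opt - 2\beta, \ln\opt]$. For $u \in \cN$, let
\[
\tp(u) = \max\{f(u \mid S) : S+u \in \cI\} \le \opt \enspace,
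\]
where the maximum of an empty set is $0$. This value can be computed when $u$ arrives. Call $u$ \emph{heavy} if $\tp(u) \ge \lambda^*$. By (P2) and (P3), a plan of scale $\lambda^*$ outputs only heavy elements.

The \emph{self-scaling process} is Algorithm~\ref{alg:ideal} with the following change. It first tosses a fair coin, which becomes part of $G_0$. On heads, or if no readable entry has a positive $\tp$, it uses the empty plan. Otherwise it uses the best plan whose scale is the largest point of $\Lambda$ not exceeding $\max\{\tp(x_j) : \xi_j = 1\}$. Note that this scale equals $\lambda^*$ exactly when some readable entry is heavy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm chooses $r \in \cR$ and $\theta$ uniformly and independently, and then executes Algorithm~\ref{alg:real} for the self-scaling process. Fix $r$ and $\theta$. Observation~\ref{obs:ideal} and Lemma~\ref{lem:simulation} hold for this process with the same proofs, where the prices are those of the final run. Let $\widetilde P$ denote its probabilities. Let $P$, $p_i$ and $\gamma_i$ refer to the ideal process of the fixed scale $\lambda^*$.

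We claim that every value of $(x,\rho_r)$ is at least half as likely under $\widetilde P$ as under $P$. Condition on $(x,\xi,z)$. If some readable entry is heavy, the two processes coincide on tails. Otherwise, the best plan of scale $\lambda^*$ is empty for every $V$, and the two processes coincide on heads. This proves the claim, and hence $\widetilde P^\circ \ge P^\circ/2$ and $\widetilde P^+ \ge P^+/2$.

The algorithm has a successful step $i$ that accepts a heavy element with probability
\[
\sum_{\omega \,:\, x_\sigma \text{ is heavy}} \min\{\widetilde P^\circ(\omega'), \widetilde P^+(\omega)\} \ge \frac{\gamma_i}{2} \enspace.
\]
Here we used~\eqref{eq:gamma} and the fact that $P^+(\omega) = 0$ unless $x_\sigma$ is heavy. If such a step occurs, then every run that agrees with the final record has a heavy readable entry and a non-empty plan, and so has scale $\lambda^*$. The output is then worth at least the total $\lambda^*$-price of the successful steps. By Lemma~\ref{lem:success}, the expected value of the output is at least
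\[
\frac12\sum_i p_i\gamma_i \ge \frac18\left(\val(r,\lambda^*) - \frac{2\,\opt}{n^2}\right) \enspace.
\]
We now average over $r$ and $\theta$ using Proposition~\ref{prop:plans}. For $n \ge C_0D$ the terms of order $\opt/n^2$ are negligible, so the expected value is $\Omega(\opt/(\beta|\cR|)) = \Omega(\opt/(\log n \cdot \log(D+1)))$.
\end{proof}

\appendix

\section{The conventions lose no generality}\label{app:conventions}

As noted in~\cite{FI17}, subtracting $f(\varnothing)$ from $f$ changes no oracle answer, and a competitive ratio for the shifted function implies the same ratio for $f$. If $\opt = 0$ there is nothing to prove.

To ensure $n \ge C_0D$, enlarge the ground set by a factor of $C_0$, using dummy elements that are ignored by $f$ and belong to no feasible set. The algorithm inserts them into the arrival order at uniformly random places. This preserves $k$, $d$ and $\opt$, and adds only a constant to $\log n$.

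To make a draw when $s$ elements have arrived, return a uniformly random one of them with probability $s/n$, and otherwise return the next element of the input. Given the past, every element is returned with probability $1/n$.

\section{Missing proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
The entropy is at most $q\ln(n+1) + q\ln\frac1q + (1-q)\ln\frac1{1-q}$. The last term is at most $q$, and $\ln(n+1) + 1 \le \beta$. The middle term equals $2\beta q + q\ln(e^{-2\beta}/q)$, which is at most $2\beta q + e^{-2\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
For $S \subseteq \cN$, let $E_S$ be the set of pairs with an entry in $S$. Give each element a supply of $1/n$, give each pair its $\nu$-probability as a capacity, and let an element send flow to the pairs containing it. By the max-flow min-cut theorem, there is a coupling that fails with probability at most $\delta = \max_S(|S|/n - \nu(E_S)) \ge 0$. Fix a maximizer $S$, and let $s = |S|/n$.

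Every event $E$ obeys $\KL(\nu\|U) \ge h(\nu,U)^2 \ge (\sqrt{\nu(E)} - \sqrt{U(E)})^2$. If $s \le 1/2$, take $E = E_S$. Then $\nu(E) \le s$ and $U(E) = s(2-s) \ge 3s/2$, so the bound is at least $(\sqrt{3/2}-1)^2s \ge \delta/20$. If $s > 1/2$, let $E$ be the complement of $E_S$. Then $\nu(E) = 1-s+\delta$ and $U(E) = (1-s)^2 \le \nu(E)/2$, so the bound is at least $(1-\sqrt{1/2})^2\nu(E) \ge \delta/20$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lengths}]
Let $K = 5\kappa$, so that $W$ has $Kr$ entries. Let $\varphi(j) = \bE[f(OPT \setminus Z_j)]$, where $Z_j$ is the set of elements seen in $j$ independent uniform draws. The function $\varphi$ is non-increasing. We claim that
\begin{equation}\label{eq:early}
\varphi(j) \ge (1 - Dj/n) \cdot \opt \enspace.
\end{equation}
If $D = k$, this holds because $Z_j$ meets $OPT$ with probability at most $kj/n$. If $D = d+1$, order $OPT$, and write $f(OPT)$ and $f(OPT \setminus Z_j)$ as sums of marginals in this order. When $Z_j$ avoids $\mathcal{D}^+(u)+u$, the term of $u$ in the second sum is at least its term in the first. This happens with probability at least $1 - Dj/n$, which proves the claim.

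Inequality~\eqref{eq:early} is our only use of the meaning of $D$. It also holds for functions of MPH level $D$, that is, maxima of hypergraph functions with non-negative weights and hyperedges of size at most $D$. Indeed, one can apply the union bound to each hyperedge of the hypergraph that attains the maximum at $OPT$.

For every $r$ we have $|J_t| \le r$ and $\bE|J_t| \ge r/2 - \binom r2/(20m) \ge r/3$. Hence $|J_t| \ge r/4$ with probability at least $1/9$. The choice $O_W = OPT$ now gives
\begin{equation}\label{eq:window}
\Delta(r) \ge \bE[\varphi(Kr - |J_t|)] - \varphi(Kr) \ge \frac{\varphi(Kr - \lceil r/4\rceil) - \varphi(Kr)}{9} \enspace.
\end{equation}
Let $r_0 = \lfloor n/(4DK)\rfloor$, which is at least $4K$ when $C_0$ is large. Let $r_{\ell+1} = r_\ell + \lfloor r_\ell/(4K)\rfloor$, and let $q$ be the first index with $r_q \ge n$. Then $q = O(\log(D+1))$ and $r_q \le 2n$. Also $Kr_{\ell+1} - \lceil r_{\ell+1}/4\rceil \le Kr_\ell$. By~\eqref{eq:early} and~\eqref{eq:window},
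\begin{equation}\label{eq:telescope}
9\sum_{\ell=1}^q \Delta(r_\ell) \ge \varphi(Kr_0) - \varphi(Kr_q) \ge \frac34\opt - \varphi(Kr_q) \enspace.
\end{equation}

One more length, $r' = \lfloor n/(2K)\rfloor$, accounts for $\varphi(Kr_q)$. Let $\psi = \bE[f(OPT \cap S)]$ for a uniformly random set $S$ of size $\lceil r'/12\rceil$. For the length $r'$, choose $O_W = OPT \cap \{w_1,\dotsc,w_{Kr'}\}$, so that $g(\varnothing) = 0$. Let $X$ be the set of elements that occur exactly once in $W$, at a position with a ticket. Then $g(J_t) \ge f(OPT \cap X)$. We have $|X| \le r'$ and $\bE|X| \ge (r'/3)(1 - Kr'/n) \ge r'/6$, so $|X| \ge r'/12$ with probability at least $1/12$. Given its size, $X$ is uniformly distributed. Therefore $12\Delta(r') \ge \psi$.

The set $\cN \setminus Z_{Kr_q}$ is also uniform given its size, and its expected size is at most $ne^{-K}$. By Markov's inequality, its size exceeds $r'/12$ with probability at most $48Ke^{-K} \le 1/4$. Thus $\varphi(Kr_q) \le \psi + \opt/4$. Together with~\eqref{eq:telescope}, this shows that $\cR = (r_1,\dotsc,r_q,r')$ obeys $12\sum_{r \in \cR}\Delta(r) \ge \opt/2$.
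\end{proof}

\section{Lower bounds}\label{app:lower}

The auxiliary notation of this appendix is independent of that of Sections~\ref{sec:plans}--\ref{sec:estimation}.

\subsection{Downward-closed constraints (Proof of Theorem~\ref{thm:lower})}

The instance has $M$ mutually exclusive \emph{layers}. A single layer costs the algorithm a factor of $\Omega(L)$, through a variant of the layered codes of~\cite{RS26,Zhang}. Complements make the layers appear on different time scales, with the more valuable layers appearing later. We hide which layer is the last good one. As in stopping problems with an unknown horizon~\cite{HK}, this costs another factor of $\Omega(M)$.

\paragraph{Parameters.} Let $L$ be the largest even integer with $2L^{21L+2} \le n$, and set
\[
R = L^3, \qquad M = \min\{L,\, 1+\lfloor\log_R(d+1)\rfloor\}, \qquad s_c = R^{L+c} \ \text{ for } c \in [L] \enspace.
\]
Then $L = \Theta(\log n/\log\log n)$ and $M = \Omega(\log(d+2)/\log\log n)$, so it suffices to prove a lower bound of $\Omega(LM)$. Let $q \in [s_L^2, 2s_L^2]$ be a prime, and regard $[s_c]$ as a subset of $\bF_q$. A \emph{word} of class $c$ is a function $[s_c] \to \bF_q$.

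\begin{lemma}\label{lem:code}
Let $2 \le c \le L$. To every tuple $g = (g_1,\dotsc,g_{c-1})$ of words of classes $1,\dotsc,c-1$ one can assign a set $\Gamma_c(g) \subseteq [s_c]$ of size $s_c/2$, so that every set of size $s_c/L$ is contained in $\Gamma_c(g)$ for fewer than $L$ tuples $g$.
\end{lemma}
\begin{proof}
Choose the sets uniformly and independently, and let $a = s_c/L$. Since $\log q = O(L\log L)$, the number of tuples is at most $q^{2s_c/R} \le 2^{a/2}$ for large $L$. By the union bound, the property fails with probability at most $\binom{s_c}{a}2^{aL/2}2^{-aL} \le (eL2^{-L/2})^a < 1$.
\end{proof}
We also let $\Gamma_1 = [s_1]$.

\paragraph{The constraint.} An \emph{item} is a tuple $(\tau,c,\alpha,y)$, consisting of a layer $\tau \in [M]$, a class $c \in [L]$, a position $\alpha \in [s_c]$ and a letter $y \in \bF_q$. A set $A$ of items is \emph{legal} if the following three conditions hold.
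\begin{compactenum}[(C1)]
\item All the items of $A$ belong to one layer.
\item There are words $g_1,\dotsc,g_L$ such that every $(\tau,c,\alpha,y) \in A$ has $y = g_c(\alpha)$ and $\alpha \in \Gamma_c(g_1,\dotsc,g_{c-1})$.
\item For every class $c$, every $j \ge 1$ and every polynomial $Q$ over $\bF_q$ of degree less than $j$, at most $3j$ items of class $c$ in $A$ have $y = Q(\alpha)$.
\end{compactenum}
Each item of layer $\tau$ owns a private \emph{team} of $R^{M-\tau}$ elements. The ground set is the union of the teams, which has at most $2L^{21L+2}$ elements, padded with dummies to size $n$. A set of elements is feasible if the items whose teams it meets form a legal set. This constraint is downward-closed.

\paragraph{The objective.} Every pair $(\tau,c)$ has a secret word $\gamma_{\tau,c}$ of class $c$. The item $(\tau,c,\alpha,y)$ is \emph{valuable}, with weight $2^\tau/s_c$, if $y = \gamma_{\tau,c}(\alpha)$. Other items have weight $0$. Let $f(S)$ be the total weight of the items whose teams are contained in $S$. This function is monotone, and its supermodular degree is $R^{M-1}-1 \le d$.

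For each $\theta \in [M]$ we define a distribution on objectives, called \emph{world} $\theta$. The secret words are independent. For $\tau \le \theta$ the word $\gamma_{\tau,c}$ is uniform. For $\tau > \theta$ it is a uniformly random polynomial of degree less than
\[
J_{\tau,c} = 12L \cdot R^{\theta-\tau}s_c \enspace,
\]
which is an integer between $L$ and $s_c$.

\begin{lemma}\label{lem:lbopt}
In world $\theta$, $\bE[\opt] \ge 2^\theta L/4$. Moreover, every legal set in a layer $\tau > \theta$ has weight at most $72 \cdot 2^\theta/L$.
\end{lemma}
\begin{proof}
In layer $\theta$, take the valuable items of each class $c$ whose positions lie in $\Gamma_c(\gamma_{\theta,1},\dotsc,\gamma_{\theta,c-1})$. This set obeys (C1) and (C2), and its weight is at least $2^\theta L/2$. It violates (C3) with probability at most $L\sum_{j \ge 1}s_L^{3j+1}q^jq^{-3j-1} \le 2L/s_L \le 1/2$.

For $\tau > \theta$, condition (C3) allows at most $3J_{\tau,c}$ valuable items in class $c$. The total weight is then at most $36L^2 2^\tau R^{\theta-\tau} \le 72 \cdot 2^\theta/L$.
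\end{proof}

\paragraph{A game on items.} Generate the arrival order by giving the elements independent exponential times of rate $R^{-M}$. An item \emph{appears} when the first member of its team arrives. So items appear at independent exponential times, with rate $R^{-\tau}$ in layer $\tau$. The marginals of an element depend only on the weight of its own item, and an item contributes to $f$ only if the first member of its team is accepted.

It therefore suffices to bound the gain of an algorithm in the following game. The algorithm learns the weight of an item when the item appears, must then accept or reject it, and keeps the accepted set legal. We may assume that it accepts only valuable items. Let $E_\tau$ be the event that it accepts an item of layer $\tau$ by time $t_\tau = LR^\tau$. By (C1), these events are disjoint. We write $\Pr_\theta$ for probabilities in world $\theta$.

\begin{lemma}\label{lem:layer}
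In world $\theta$, the expected gain from a layer $\tau \le \theta$ is at most $2^\tau(2\Pr_\theta[E_\tau] + O(1/L))$.
\end{lemma}
\begin{proof}
Consider only layer $\tau$, and divide the weights by $2^\tau$, so that every class has total weight $1$. Outside $E_\tau$, the gain is at most the weight appearing after $t_\tau$, whose expectation is $Le^{-L}$. So it suffices to show that the gain is always at most $2+Z$, for some $Z \ge 0$ with $\bE[Z] = O(1/L)$.

For $0 \le c \le L$, let $T_c$ be the first time at which, for some $c' > c$, the algorithm holds $s_{c'}/L$ items of class $c'$. If there is no such time, let $T_c = \infty$. Then $T_0 \le T_1 \le \dotsb \le T_L$. We split the accepted items of class $c$ into three groups, by their time of appearance.

\emph{Up to time $T_{c-1}$.} There are at most $s_c/L$ such items. Over all classes, their weight is at most $1$.

\emph{During $(T_{c-1},T_c]$.} Let $F$ be the distribution function of an appearance time in this layer. Let $\delta_c$ be the largest deviation from $F$ of the empirical distribution function of the times of the $s_c$ valuable items of class $c$. These times are independent, so the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{DKW} gives $\Pr[\delta_c > a] = O(e^{-2s_ca^2})$, and hence $\bE[\delta_c] = O(s_c^{-1/2})$. The weight of the group is at most $F(T_c) - F(T_{c-1}) + 2\delta_c$. Over all classes, this is at most $1 + 2\sum_c\delta_c$.

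\emph{After time $T_c$.} By (C2) and Lemma~\ref{lem:code}, the items held at time $T_c$ leave fewer than $L$ possibilities for $g_c$. So each position of class $c$ has fewer than $L$ items that can still be accepted. Call them \emph{candidates}, and note that they are determined at time $T_c$. Condition on all the appearance times. Call an item \emph{late} if it is among the last $\lfloor q/L^2\rfloor$ items of its class and position to appear. The valuable item of a position is late with probability at most $1/L^2$. An item that is not late is valuable with probability at most $L^2/q$, given everything revealed before it appears. Hence the valuable candidates of class $c$ that appear after $T_c$ have an expected weight of at most $1/L^2 + L^3/q$. Over all classes, this is $O(1/L)$.

We can thus let $Z$ be $2\sum_c\delta_c$ plus the weight of the third groups.
\end{proof}

\begin{lemma}\label{lem:hidden}
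For $\tau \le \theta$, $\Pr_\theta[E_\tau] \le \Pr_M[E_\tau] + O(1/L)$.
\end{lemma}
\begin{proof}
We bound the total variation distance between the observations made up to time $t_\theta$ in worlds $\theta$ and $M$. Condition on the appearance times. Observations of different secret words are independent, and only the words of layers $\tau' > \theta$ are distributed differently in the two worlds.

Fix such a layer $\tau'$ and a class $c$, and write $J = J_{\tau',c}$. Let $X$ be the set of valuable items of this layer and class that appear by time $t_\theta$. The values of a random polynomial of degree less than $J$ are uniform and $J$-wise independent. So $\Pr[A \subseteq X]$ is the same in both worlds whenever $|A| \le J$. Let $B = \sum_{|A| = J}\Pr[A \subseteq X]$. For $|I| < J$, the Bonferroni inequalities give
\[
\Bigg|\Pr[X = I] - \sum_{A \supseteq I,\ |A| < J}(-1)^{|A \setminus I|}\Pr[A \subseteq X]\Bigg| \le \sum_{A \supseteq I,\ |A| = J}\Pr[A \subseteq X] \enspace.
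\]
The right sides sum over $I$ to at most $2^JB$, and $\Pr[|X| \ge J] \le B$. Hence the two distributions of $X$ are at distance at most $2^{J+1}B$.

An item of layer $\tau'$ appears by time $t_\theta$ with probability at most $LR^{\theta-\tau'} = J/(12s_c)$. Averaging over the appearance times gives $\bE[B] \le \binom{s_c}{J}(J/(12s_c))^J \le (e/12)^J$. The expected distance is therefore at most $2^{1-J} \le 2^{1-L}$. Summing over at most $L^2$ words proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the algorithm is $\rho$-competitive. Let $\pi_\tau = \Pr_M[E_\tau]$, so that $\sum_\tau\pi_\tau \le 1$. Dividing the expected gain in world $\theta$ by $2^\theta$, and using Lemmata~\ref{lem:lbopt}, \ref{lem:layer} and~\ref{lem:hidden}, we get
\[
\frac{L}{4\rho} \le 2\sum_{\tau \le \theta}2^{\tau-\theta}\pi_\tau + O(1/L) \enspace.
\]
Summing over $\theta \in [M]$ gives $LM/(4\rho) \le 4 + O(M/L) = O(1)$. Hence $\rho = \Omega(LM)$.
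\end{proof}

\subsection{Uniform matroids (Proof of Proposition~\ref{prop:uniform})}

Let $k$ be the largest integer with $k^{k^2} \le n$, so that $k = \Theta(\sqrt{\log n/\log\log n})$. Take $k^{k(k-1)}$ disjoint groups of $k$ elements each, and pad with dummies. Inside each group, make every pair an edge independently with probability $k^{-2}$. Let $f(S)$ be the number of edges inside $S$, and use the uniform matroid of rank $k$. Some group is a clique with probability at least $1-1/e$, so $\bE[\opt] = \Omega(k^2)$.

The oracle reveals only pairs that have an arrived endpoint. Call the first element that the algorithm accepts from a group the \emph{leader} of that group. At most $k$ edges of the output touch a leader. Every other edge of the output joins two elements that arrive after their leader. When a leader is accepted, the pairs of such elements in its group are still unrevealed, so they contain at most $\binom k2k^{-2} \le 1$ edges in expectation. There are at most $k$ leaders. The expected value of the algorithm is thus at most $2k$, and its competitive ratio is $\Omega(k)$. \qed

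\end{document}
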